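# The optimal regularity for the singularity dichotomy in de Rham's functional equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okamura proved that the solution of de Rham's equation driven by linear fractional contractions is either absolutely continuous or the distribution function of a measure of dimension less than one. We determine exactly which moduli of continuity guarantee this dichotomy. It holds for all driving maps whose derivatives have modulus of continuity $\omega$ if and only if $\int_0^1\omega(t)^2\log(1/t)\,dt/t<\infty$. This condition is strictly weaker than the Dini condition. It is also necessary and sufficient for every $C^{1,\omega}$ expanding circle map to have an absolutely continuous invariant probability measure.

## 1. Introduction

### 1.1 Setting

Fix $N\ge2$ and put $\mathcal A=\{0,\dots,N-1\}$. A *system* is a family $F=(F_i)_{i\in\mathcal A}$ of $C^1$ maps of $[0,1]$ into itself such that
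$$F_i'>0,\qquad F_0(0)=0,\qquad F_{i-1}(1)=F_i(0),\qquad F_{N-1}(1)=1,$$
and $F_w'\le C\lambda^{|w|}$ for some $C$, some $\lambda<1$ and all words $w$. Here $F_w=F_{w_0}\circ\dots\circ F_{w_{n-1}}$. Let $T_F$ be the expanding map with inverse branches $F_i$. The *multiplier* $\Lambda_F(w)$ of a nonempty word is the derivative of $F_w$ at its fixed point.

For two systems $F,G$ there is a unique increasing homeomorphism $f$ of $[0,1]$ with
$$f\circ G_i=F_i\circ f\qquad(i\in\mathcal A).\tag{1.1}$$
Let $\mu_f$ be the measure with distribution function $f$. *De Rham's equation* [dR] is the case $G_i(x)=(x+i)/N$.

A *modulus* is a nonzero, continuous, nondecreasing, concave function $\omega$ on $[0,1]$ with $\omega(0)=0$. A system is $C^{1,\omega}$ if $|F_i'(x)-F_i'(y)|\le C\omega(|x-y|)$. We abbreviate "absolutely continuous invariant probability measure" to *acip*.

### 1.2 Previous results

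**Linear fractional maps.** For de Rham's equation with two linear fractional contractions, Okamura [O1] bounded the dimension of $\mu_f$ from above and below. He also proved that $\mu_f$ is absolutely continuous if two algebraic identities hold, and has dimension less than one otherwise. In [O2] he gave sufficient conditions for singularity when $F$ is linear fractional and $G$ is non-affine. In [O3] he obtained the exact dimension and the dichotomy for all pairs of hyperbolic linear fractional systems. That paper also gives dilogarithm formulas and treats parabolic $F$, two topics we do not address.

**Hölder and Dini derivatives.** Following Shub and Sullivan [SS], Jordan, Kesseböhmer, Pollicott and Stratmann [JKPS] proved that for $C^{1+\varepsilon}$ systems $f$ is either a diffeomorphism or singular. Under the Dini condition $\int_0^1\omega(t)\,dt/t<\infty$, the map $T_F$ has a continuous positive invariant density [W, FJ], and standard arguments give the dichotomy. To my knowledge, Dini was the weakest condition on $\omega$ known to guarantee either conclusion.

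**Beyond Dini.** Some $C^1$ expanding maps have no acip [GS]. Ounesli [Ou] raised the question whether Dini is the cut-off, and showed that every modulus is realised by *some* map with an acip. Jenkinson and Zhao [JZ] showed that Dini is sharp for Livšic's theorem. Invariant densities are known for certain potentials of non-summable variation with additional structure: product type [CDLS], Dyson [JOP], and classes satisfying Dobrushin's condition [EFMV].

### 1.3 New results

The decisive condition is
$$\int_0^1\omega(t)^2\,\log\frac1t\,\frac{dt}t<\infty.\tag{$*$}$$
Fix any $\lambda\in(0,1)$. Substituting $t=\lambda^s$ and using monotonicity gives
$$\text{Dini}\iff\big(2^k\omega(\lambda^{2^k})\big)_k\in\ell^1,\qquad(*)\iff\big(2^k\omega(\lambda^{2^k})\big)_k\in\ell^2.\tag{1.2}$$
So Dini implies $(*)$, and $(*)$ implies $\omega(t)\log(1/t)\to0$ as $t\to0$. If $\omega(t)=(\log\frac1t)^{-1}(\log\log\frac1t)^{-\gamma}$ near $0$, these three conditions read $\gamma>1$, $\gamma>1/2$ and $\gamma>0$.

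**Theorem 1.** *Let $F,G$ be $C^{1,\omega}$ systems, where $\omega(t)\log(1/t)\to0$. Then Lebesgue-almost every point is generic for one $T_F$-invariant probability measure $m_F$, and for $\mu_f$-almost every $x$,*
$$\lim_{r\to0}\frac{\log\mu_f([x-r,x+r])}{\log r}=d:=\frac{\int\log T_F'\,dm_F}{\int\log T_G'\circ f^{-1}\,dm_F}.$$
*Moreover $d\le1$, with equality if and only if $\Lambda_F(w)=\Lambda_G(w)$ for all $w$.*

In particular, $\mu_f$ is carried by a Borel set of Hausdorff dimension $d$ and vanishes on Borel sets of smaller dimension.

**Theorem 2.** *Let $F,G$ be $C^{1,\omega}$ systems, where $\omega$ satisfies $(*)$. Then $m_F$ is equivalent to Lebesgue measure. Its density and the reciprocal of its density lie in $L^p$ for all $p<\infty$. Exactly one of the following holds.*

1. *$\Lambda_F=\Lambda_G$, and $f$ and $f^{-1}$ are absolutely continuous with derivatives in $L^p$ for all $p<\infty$.*
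2. *$\Lambda_F\ne\Lambda_G$, and $d<1$, so $f$ is singular.*

**Theorem 3.** *Suppose $\omega$ is not Dini. There is a $C^{1,\omega}$ system $F$ of contractions such that $\Lambda_F(w)=N^{-|w|}$ for all $w$, and $T_F$ is a $C^{1,\omega}$ expanding circle map. The solution $f$ of de Rham's equation for $F$ has the following properties.*

1. *$\mu_f$ has local dimension $1$ at every point, but $f$ is not Lipschitz.*
2. *If $(*)$ fails, then $f$ is singular and $T_F$ has no acip.*

An expanding circle map of degree $N$, cut at a fixed point, gives a system. Theorems 2 and 3 therefore yield the following.

**Corollary.** *For a modulus $\omega$ and $N\ge2$, the following are equivalent.*

- *$\omega$ satisfies $(*)$.*
- *For every $C^{1,\omega}$ system $F$, the measure $\mu_f$ given by de Rham's equation is either absolutely continuous or carried by a set of dimension less than one.*
- *Every $C^{1,\omega}$ expanding circle map of degree $N$ has an acip.*

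To compare with [O1], let $F_i(x)=(a_ix+b_i)/(c_ix+d_i)$ be as in that paper. Since $a_1+b_1=c_1+d_1$, the two identities of [O1, Theorem 1.2] factor as
$$(d_0-2a_0)(c_0+d_0-a_0)=0,\qquad(d_1-2b_1-c_1)(d_1-b_1)=0.$$
The second factors are positive, so the identities say $F_0'(0)=1/2$ and $F_1'(1)=1/2$. They are our multiplier conditions for the two words of length one.

**Methods and credits.** The proof combines a percolation expansion with a martingale estimate across dyadic scales.

- Renewal arguments for variations of order $1/n$, and uniqueness theorems in that range, go back to Berbee [B].
- The estimate for cut points is a second moment argument as in random covering [Sh].
- The variance recursion follows Ibragimov [I].
- Controlling the density through the interaction across one site is an idea used in [JOP, EFMV].
- The counterexamples are generalised Riesz products, whose singularity is proved by the usual orthogonality argument [P].

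Apart from textbook facts, we use two inequalities.

- **Harris [H].** Two bounded decreasing functions of countably many independent Bernoulli variables have nonnegative covariance.
- **Rio [R].** Martingale differences $\Delta_i$ satisfy $\|\sum_i\Delta_i\|_p^2\le(p-1)\sum_i\|\Delta_i\|_p^2$ for $p\ge2$.

## 2. A theorem on the full shift

Let $\Sigma=\mathcal A^{\{0,1,2,\dots\}}$, with shift $\sigma$ and cylinders $[w]$. Write $S_nu=\sum_{j<n}u\circ\sigma^j$ and $A_nu=S_nu/n$, and write $\nu(u)$ for $\int u\,d\nu$. A function is *$r$-local* if it depends only on $x_0,\dots,x_{r-1}$. An integer is *dyadic* if it is a power of $2$.

For a continuous function $\phi$ on $\Sigma$, put
$$v_n=\sup\{|\phi(x)-\phi(y)|:x_j=y_j\text{ for }j<n\},\qquad\mathcal Lu(x)=\sum_{i\in\mathcal A}e^{\phi(ix)}u(ix).$$

**Theorem 4.** *Let $\nu$ be a probability measure with $\nu(\mathcal Lu)=\nu(u)$ for all continuous $u$.*

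*(a) If $nv_n\to0$, there is an ergodic invariant probability measure $m$ such that:*

- *(i) $\nu$-almost every point is generic for $m$;*
- *(ii) $\max_{|w|=n}|\log(m[w]/\nu[w])|=o(n)$;*
- *(iii) every ergodic invariant probability measure $\rho$ satisfies $\operatorname{Ent}(\rho)+\rho(\phi)\le0$, with equality if and only if $\rho=m$. Here $\operatorname{Ent}$ is Kolmogorov–Sinai entropy.*

*(b) If $\sum_n nv_n^2<\infty$, then $m=h\nu$ with $\nu(h^t)<\infty$ for every real $t$.*

Since $v_n$ decreases, the hypothesis of (b) implies that of (a). In Sections 2–4 we assume $nv_n\to0$, and constants depend only on $\phi$ unless indicated.

Put $V_n=v_1+\dots+v_n$, so $V_n=o(\log n)$. Iterating the assumption on $\nu$ gives
$$\nu(u)=\int\sum_{|w|=n}e^{S_n\phi(wx)}u(wx)\,d\nu(x).\tag{2.1}$$
Hence $\nu_n:=\nu\circ\sigma^{-n}$ equals $h_n\nu$, where $h_n=\mathcal L^n1$. The oscillation of $S_n\phi$ on a cylinder of length $n$ is at most $V_n$, so
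$$|\log\nu[w]-S_n\phi(x)|\le V_n\quad(x\in[w],\ |w|=n),\qquad e^{-V_n}\le h_n\le e^{V_n}.\tag{2.2}$$

Let $\phi^{(k)}(x)$ be the minimum of $\phi$ on $[x_0\dots x_{2^k-1}]$. Put $\phi_0=\phi^{(0)}$ and $\phi_k=\phi^{(k)}-\phi^{(k-1)}$ for $k\ge1$. Then $\phi=\sum_{k\ge0}\phi_k$ uniformly, $\phi_k$ is $2^k$-local, and
$$0\le\phi_k\le\varepsilon_k:=v_{2^{k-1}}\qquad(k\ge1).$$
Put $\delta_k=2^k\varepsilon_k$. Then $\delta_k\to0$, and under the hypothesis of (b), $\sum\delta_k^2<\infty$.

## 3. Mixing and a law of large numbers

**Lemma 5.** *There are finite numbers $\eta_n\to0$ such that, for all words $w$ with $|w|\le128n$ and all $x\in\Sigma$,*
$$e^{-\eta_n}\le\frac{\mathcal L^{|w|+n}1_{[w]}(x)}{\nu[w]\,h_n(x)}\le e^{\eta_n}.$$

*Proof.* Put $a=|w|$ and $Z=\mathcal L^{a+n}1_{[w]}$. The function $Z/h_n$ has $\nu_n$-mean $\nu[w]$. It therefore suffices to prove
$$Z(x')h_n(x)\ge e^{-\eta_n}Z(x)h_n(x')\qquad(x,x'\in\Sigma).\tag{3.1}$$

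*Step 1: expansion.* For $y,y'\in\mathcal A^n$, consider the sequences $z=wyx$ and $z'=y'x'$. Index them so that $y$ and $y'$ occupy the sites $0,\dots,n-1$.

A *bond* is a pair $b=(j,k)$ with $-a\le j<n$, $k\ge1$ and $\varepsilon_k>0$. It *covers* the sites $j,\dots,j+2^k-1$. Put
$$U_b=\phi_k(z_jz_{j+1}\dots)+1_{\{j\ge0\}}\,\phi_k(z'_jz'_{j+1}\dots)\in[0,2\varepsilon_k],$$
$$\Phi=\exp\Big(\sum_{-a\le j<n}\phi_0(z_j)+\sum_{0\le j<n}\phi_0(z_j')\Big).$$
Then $Z(x)h_n(x')=\sum_{y,y'}\Phi\prod_be^{U_b}$.

Declare the bonds open independently, with probabilities $q_b=1-e^{-2\varepsilon_k}$. We have
$$e^{U_b}=e^{2\varepsilon_k}(1-q_b+q_b\theta_b),\qquad\theta_b=\frac{e^{U_b}-1}{e^{2\varepsilon_k}-1}\in[0,1].$$
Consequently
$$Z(x)h_n(x')=\Gamma\,\mathbb E\,Y_{x,x'},\qquad Y_{x,x'}=\sum_{y,y'}\Phi\prod_{b\text{ open}}\theta_b,$$
where $\Gamma=\exp(2(a+n)\sum_k\varepsilon_k)$ is finite and independent of $x,x'$.

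*Step 2: exchanging tails.* For $1\le i\le n$, let $E_i$ be the event that no open bond covers both $i-1$ and $i$. Let $E=\bigcup_iE_i$.

On $E_i$, exchange the coordinates of $z$ and $z'$ at all sites $\ge i$. This permutes the pairs $(y,y')$, interchanges $x$ and $x'$, and preserves $\Phi$. It also preserves $U_b$ for each open bond: either the bond lies to the left of $i$, or the two terms of $U_b$ are interchanged. Thus $Y_{x,x'}=Y_{x',x}$ on $E$.

Both $Y_{x,x'}$ and $1_E$ are decreasing functions of the set of open bonds. By Harris's inequality,
$$\mathbb E\,Y_{x',x}\ge\mathbb E[Y_{x,x'}1_E]\ge\mathbb P(E)\,\mathbb E\,Y_{x,x'}.$$

*Step 3: the probability of $E$.* For $i\le i'$, independence gives
$$\frac{\mathbb P(E_i\cap E_{i'})}{\mathbb P(E_i)\mathbb P(E_{i'})}=\exp\Big(\sum2\varepsilon_k\Big),$$
where the sum runs over the bonds covering both $i-1$ and $i'$. These bonds have $2^k\ge i'-i+2$. For each $k$ there are at most $\min(2^k,129n)$ of them. For $0<s<1$ put
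$$\gamma_n(s)=2\sum_{k\ge1,\ 2^k>sn}\delta_k\min(1,129n2^{-k}).$$
The variable $\xi=\frac1n\sum_i1_{E_i}/\mathbb P(E_i)$ has mean $1$, vanishes off $E$, and satisfies
$$\mathbb E\,\xi^2\le1+2\int_0^1(e^{\gamma_n(s)}-1)\,ds=:e^{\eta_n}.$$
By Cauchy–Schwarz, $\mathbb P(E)\ge e^{-\eta_n}$. This gives (3.1).

It remains to see that $\eta_n\to0$. The weights $\min(1,129n2^{-k})$ occurring in $\gamma_n(s)$ sum to at most $3+\log_2(129/s)$. Since $\delta_k\to0$, it follows that $\gamma_n(s)\to0$ for each $s$. Also $2\delta_k\le\frac12\log2$ for all but finitely many $k$, so $e^{\gamma_n(s)}\le Cs^{-1/2}$ for all $n$. Dominated convergence finishes the proof. ∎

Summing Lemma 5 over the words of length $a$ gives
$$e^{-\eta_n}\le h_{n+a}/h_n\le e^{\eta_n}\qquad(0\le a\le128n).\tag{3.2}$$
Iterating this along $n,2n,4n,\dots$ and using $\eta_n\to0$, we get
$$C^{-1}(n/n')^{1/8}\le h_{n'}/h_n\le C(n'/n)^{1/8}\qquad(1\le n\le n').\tag{3.3}$$

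Let $a\le128n$. By Lemma 5 and (3.2), the joint law under $\nu$ of $(x_0,\dots,x_{a-1})$ and $\sigma^{a+n}x$ has density in $[e^{-2\eta_n},e^{2\eta_n}]$ with respect to the product of its marginals. So if $u$ is $a$-local and $u'$ is a bounded function of $\sigma^{a+n}x$, then
$$|\operatorname{Cov}_\nu(u,u')|\le(e^{2\eta_n}-1)\,(\operatorname{Var}_\nu u\,\operatorname{Var}_\nu u')^{1/2}.\tag{3.4}$$

Define $P_n=\frac1n\sum_{j=n}^{2n-1}\nu_j$. These measures are almost invariant:
$$|P_n(u\circ\sigma^j)-P_n(u)|\le2j\|u\|_\infty/n.\tag{3.5}$$

**Lemma 6.** *Along dyadic $n$, the measures $P_n$ converge weakly to an ergodic invariant measure $m$. If $r\le n\le M$ are dyadic and $u$ is $r$-local with $|u|\le1$, then*
$$|P_n(u)-m(u)|\le C(r/n)^{1/4},\tag{3.6}$$
$$\nu_n(|A_nu-m(u)|)\le C(r/n)^{1/4},\tag{3.7}$$
$$P_M(|A_nu-m(u)|)\le C(r/n)^{1/8}.\tag{3.8}$$

*Proof.* Let $s(n)=\operatorname{Var}_{\nu_n}(S_nu)$. Then $s(64n)$ is the $\nu$-variance of $\sum_{i=0}^{63}\xi_i$, where $\xi_i=S_nu\circ\sigma^{(64+i)n}$.

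Since $\operatorname{Var}\xi=\min_c\mathbb E(\xi-c)^2$, (3.2) gives $\operatorname{Var}_\nu\xi_i\le e^{\eta_n}s(n)$. For $n\ge r$, the function $\xi_i$ is $(66+i)n$-local, so (3.4) applies to $\xi_i,\xi_{i'}$ whenever $i'\ge i+3$. Hence
$$s(64n)\le e^{\eta_n}\big(5\cdot64+64^2(e^{2\eta_n}-1)\big)s(n)\le64^{3/2}s(n)$$
for $n\ge\max(r,n_0)$, where $n_0$ depends only on $\phi$. Iterating from the trivial bound $s(n)\le n^2$ gives $s(n)\le Cr^{1/2}n^{3/2}$ for dyadic $n\ge r$. As $\nu_n(A_nu)=P_n(u)$, this implies
$$\nu_n(|A_nu-P_n(u)|)\le C(r/n)^{1/4}.\tag{3.9}$$

We have $P_{2n}(u)=\frac12(\nu_{2n}+\nu_{3n})(A_nu)$. So (3.3) and (3.9) give $|P_{2n}(u)-P_n(u)|\le C(r/n)^{1/4}$. Summing over dyadic scales proves weak convergence and (3.6), and then (3.9) gives (3.7). The limit $m$ is invariant by (3.5).

For (3.8), put $g=|A_nu-m(u)|$ and $n'=n^2/r$. If $M\le n'$, then (3.3) and (3.7) give
$$P_M(g)\le C(n/r)^{1/8}\nu_n(g)\le C(r/n)^{1/8}.$$
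Now let $M>n'$. We may assume $n\ge2r$, since otherwise (3.8) is trivial. The function $g$ is $2n$-local and bounded by $2$. Applying (3.6) to it gives
$$|P_M(g)-P_{n'}(g)|\le C(n/n')^{1/4}=C(r/n)^{1/4}.$$
Together with the case $M=n'$, this proves (3.8).

Letting $M\to\infty$ in (3.8) shows that $A_nu\to m(u)$ in $L^1(m)$ along dyadic $n$, for every local $u$. So $m$ is ergodic. ∎

**Proof of Theorem 4(a).**

(i) Let $u$ be local. By (3.7), (3.3) and (2.2), for each $i\ge0$ and all dyadic $n$,
$$\nu(|A_nu\circ\sigma^{in}-m(u)|)\le C_{i,u}\,n^{-1/8}.\tag{3.10}$$
This is summable over dyadic $n$. So $\nu$-almost surely, for every $i\ge1$, $A_{in}u\to m(u)$ along dyadic $n$. For any $L$, every large integer lies within a factor $1+1/L$ of some $in$ with $L\le i<2L$ and $n$ dyadic. Since $u$ is bounded, $A_nu\to m(u)$ along all integers. Applying this to the indicators of cylinders proves (i).

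(ii) Fix an integer $L$ with $\frac L4\log2>\|\phi\|_\infty$. Let $|w|=n$ and $M=2^{Ln}$. Since $V_{2M}=o(n)$, (2.2) gives $P_M[w]=e^{o(n)}\nu[w]$ uniformly in $w$. Also $\nu[w]\ge e^{-n\|\phi\|_\infty}$ by (2.1). By (3.6),
$$|m[w]-P_M[w]|\le C(n2^{-Ln})^{1/4}=o(P_M[w])$$
uniformly in $w$. This proves (ii).

(iii) Put $H_n=-\sum_{|w|=n}\rho[w]\log\rho[w]$ and $D_n=\sum_{|w|=n}\rho[w]\log(\rho[w]/\nu[w])$. By (2.2),
$$|D_n+H_n+n\rho(\phi)|\le V_n.\tag{3.11}$$
Since $D_n\ge0$, dividing by $n$ gives $\operatorname{Ent}(\rho)+\rho(\phi)\le0$. If $\rho=m$, then $D_n=o(n)$ by (ii), so equality holds.

Conversely, suppose equality holds. Since $H_n\ge n\operatorname{Ent}(\rho)$, (3.11) gives $D_n\le V_n=o(\log n)$. If $\rho\ne m$, choose a local $u$ with $\rho(u)\ne m(u)$. For large dyadic $n$, the set
$$J_n=\{|A_nu-m(u)|>\tfrac12|\rho(u)-m(u)|\}$$
is a union of cylinders of length $2n$. Ergodicity gives $\rho(J_n)\to1$, while $\nu(J_n)=O(n^{-1/8})$ by (3.10). The log-sum inequality gives
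$$D_{2n}\ge\rho(J_n)\log\frac1{\nu(J_n)}-\log2\ge\big(\tfrac18-o(1)\big)\log n,$$
a contradiction. ∎

## 4. The invariant density: proof of Theorem 4(b)

Let $M=2^K$ and $P=P_M$. In this section, expectations and $L^p$ norms are taken under $P$. All constants are independent of $K$, and $\asymp$ means equality up to such constant factors.

For $1\le k\le K$ put
$$W_k=\sum_{j=M-2^k}^{M-1}\phi_k\circ\sigma^j,\qquad X_k=W_k-\mathbb EW_k,\qquad X=\sum_{k=1}^KX_k.$$
For $0\le l\le K$, let $\mathcal G_l$ be the $\sigma$-algebra generated by the coordinates in $[M-2^l,M+2^l)$. Let $\mathcal G_l$ be trivial for $l<0$. Then $X_k$ is $\mathcal G_k$-measurable, and
$$|X_k|\le\delta_k,\qquad|X_k\circ\sigma^j-X_k|\le j2^{-k}\delta_k.\tag{4.1}$$
The first bound alone would control $X$ only if $\sum\delta_k<\infty$. The second makes different scales nearly orthogonal, so that $\sum\delta_k^2<\infty$ suffices.

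**Step 1.** *For $l\le k$,*
$$\|\mathbb E[X_k\mid\mathcal G_l]\|_1\le C\delta_k2^{-(k-l)/16}.\tag{4.2}$$

This is trivial unless $0\le l\le k-2$. In that case let $g$ be the sign of $\mathbb E[X_k\mid\mathcal G_l]$, so that the left side equals $\mathbb E[gX_k]$. We can write $g=u\circ\sigma^{M-2^l}$, where $u$ is $r$-local with $r=2^{l+1}$. Put $n=2^{\lfloor(k+l)/2\rfloor}$, so $r\le n\le M$.

For $0\le j<n$, apply (3.5) to $gX_k$ and then use (4.1). This gives
$$\big|\mathbb E[gX_k]-\mathbb E[(g\circ\sigma^j)X_k]\big|\le3n2^{-k}\delta_k.$$
Average over $j$ and use $\mathbb EX_k=0$:
$$\mathbb E[gX_k]\le\delta_k\,\mathbb E|A_ng-m(u)|+3n2^{-k}\delta_k.$$
The image of $P$ under $\sigma^{M-2^l}$ is an average of measures $\nu_j$ with $M\le j<3M$. By (3.3) it is at most $CP_M$. So (3.8) gives $\mathbb E|A_ng-m(u)|\le C(r/n)^{1/8}$, and (4.2) follows.

**Step 2.** *For every real $t$, $\sup_K\mathbb Ee^{tX}<\infty$.*

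Let $p\ge2$ and $s\ge0$ be integers. From $\|\cdot\|_p^p\le\|\cdot\|_\infty^{p-1}\|\cdot\|_1$ and (4.2),
$$\|\mathbb E[X_k\mid\mathcal G_{k-sp}]\|_p\le C\delta_k2^{-s/16},$$
with $C$ independent of $p$. Put
$$\Delta_{k,s}=\mathbb E[X_k\mid\mathcal G_{k-sp}]-\mathbb E[X_k\mid\mathcal G_{k-(s+1)p}].$$
Then $X_k=\sum_{s\ge0}\Delta_{k,s}$, and the sum is finite.

For fixed $s$, as $k$ runs through one residue class modulo $p$, the $\Delta_{k,s}$ are martingale differences. Apply Rio's inequality in each class, and then Cauchy–Schwarz over the $p$ classes. With $\zeta_L=(\sum_{k\ge L}\delta_k^2)^{1/2}$, this gives
$$\Big\|\sum_{k=L}^K\Delta_{k,s}\Big\|_p\le p\Big(\sum_{k=L}^K\|\Delta_{k,s}\|_p^2\Big)^{1/2}\le Cp\,2^{-s/16}\zeta_L.$$
Summing over $s$ gives $\|\sum_{k=L}^KX_k\|_p\le C_1p\,\zeta_L$, where $C_1$ is independent of $p,L,K$.

Given $t$, choose $L$ with $eC_1|t|\zeta_L\le1/2$. Expand the exponential, and use $\mathbb EX_k=0$ and $p^p\le e^pp!$:
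$$\mathbb E\exp\Big(t\sum_{k=L}^KX_k\Big)\le1+\sum_{p\ge2}2^{-p}\le2.$$
The terms with $k<L$ are bounded independently of $K$ by (4.1). This proves Step 2.

**Step 3: the density.** Write points of $\Sigma$ as $wx$ with $|w|=M$. Consider
$$S_M\phi=\sum_{j<M}\sum_{k\ge0}\phi_k\circ\sigma^j.$$
The terms with $k\le K$ that do not occur in any $W_k$ depend only on $w$. The terms with $k>K$ are nonnegative and total at most $M\sum_{k>K}\varepsilon_k\le\sup_k\delta_k$. Moreover $dP/d\nu\asymp h_M$ by (3.3), and
$$h_M(wx)/h_M(wx')\le e^{Mv_M}\le C.$$
By (2.1), there are therefore positive numbers $c(w)$, depending on $K$, such that
$$e^{-X}P\asymp c\otimes\nu\quad\text{as measures on }\mathcal A^M\times\Sigma.$$
Comparing total masses gives $\sum_wc(w)\asymp\mathbb Ee^{-X}\asymp1$, by Jensen's inequality and Step 2.

The law of $x$ under $P$ has density $\asymp h_M$ with respect to $\nu$, again by (3.3). Taking marginals in $x$ therefore gives
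$$h_M(x)\,\mathbb E[e^{-X}\mid x]\asymp1.$$
Let $t\notin(0,1)$. The function $y\mapsto y^{1-t}$ is convex on $(0,\infty)$, so Jensen's inequality and Step 2 give
$$\nu(h_M^t)\le C\,\mathbb E[h_M(x)^{t-1}]\le C_t\,\mathbb E\big[\mathbb E[e^{-X}\mid x]^{1-t}\big]\le C_t\,\mathbb Ee^{(t-1)X}\le C_t'.$$
Since $dP_M/d\nu\asymp h_M$, another application of Jensen's inequality gives
$$\sum_{|w|=n}\nu[w]\Big(\frac{P_M[w]}{\nu[w]}\Big)^t\le C_t''\qquad\text{for all }n\text{ and }K.$$
Let $K\to\infty$. The $\nu$-martingale $m[x_0\dots x_{n-1}]/\nu[x_0\dots x_{n-1}]$ then has bounded moments of order $t$. Taking $t=2$ shows that $m=h\nu$, where $h$ is the limit of this martingale. Fatou's lemma gives $\nu(h^t)<\infty$ for $t\notin(0,1)$. The case $0<t<1$ follows from $\nu(h)=1$. ∎

## 5. Proofs of Theorems 1 and 2

For a system $F$, define
$$\pi_F(x)=\lim_nF_{x_0\dots x_{n-1}}(0),\qquad\phi_F(x)=\log F'_{x_0}(\pi_F(\sigma x)),\qquad\nu_F[w]=F_w(1)-F_w(0).$$
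Outside countable sets, $\pi_F$ is a bijection from $\Sigma$ to $[0,1]$. It carries $\sigma$ to $T_F$, $\phi_F$ to $-\log T_F'$, and $\nu_F$ to Lebesgue measure. The change of variables formula gives $\nu_F(\mathcal Lu)=\nu_F(u)$ for the potential $\phi_F$.

By concavity of $\omega$, the variations of $\phi_F$ satisfy $v_n\le C\omega(\lambda^n)$. So Theorem 4(a) applies under the hypothesis of Theorem 1. By (1.2), Theorem 4(b) applies under $(*)$.

Let $m_F$ be the resulting invariant measure. By (a)(ii) it has full support and no atoms, so we may identify it with its image on $[0,1]$. The same applies to $G$. Equation (1.1) gives $f\circ\pi_G=\pi_F$, and hence $\mu_f=\nu_F\circ\pi_G^{-1}$. By the chain rule,
$$\log\Lambda_F(w)=S_{|w|}\phi_F(www\dots).\tag{5.1}$$

**Proof of Theorem 1.** The genericity statement is (a)(i). Put $\chi_F=-m_F(\phi_F)$ and $\chi_G=-m_F(\phi_G)$. Both are positive by uniform contraction, and $d=\chi_F/\chi_G$.

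Let $x\in\Sigma$ be generic for $m_F$, and put $I_n=G_{x_0\dots x_{n-1}}([0,1])$. By (2.2) and the chain rule,
$$\mu_f(I_n)=e^{-n\chi_F+o(n)},\qquad G'_{x_0\dots x_{n-1}}=e^{-n\chi_G+o(n)}\ \text{ uniformly on }[0,1].$$
The word $01$ occurs in $x$ with positive limiting frequency. So it occurs in $x_n\dots x_{n+\ell_n-1}$ for some $\ell_n=o(n)$. This block consists neither entirely of the digit $0$ nor entirely of the digit $N-1$. Therefore $\pi_G(\sigma^nx)$ is at distance at least $(\min_{i,y}G_i'(y))^{\ell_n}$ from both $0$ and $1$.

It follows that $\pi_G(x)$ is at distance $e^{-n\chi_G+o(n)}$ from both endpoints of $I_n$. Comparing balls about $\pi_G(x)$ with the intervals $I_n$ shows that the local dimension there is $d$. By (a)(i), this holds $\mu_f$-almost everywhere.

Apply (a)(iii) to $\rho=m_F$, first for $\phi_F$ and then for $\phi_G$. This gives $\chi_F=\operatorname{Ent}(m_F)\le\chi_G$, with equality if and only if $m_F=m_G$. Thus $d\le1$, and
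$$d=1\iff m_F=m_G.$$

By (a)(ii), (2.2) and (5.1), $\log\Lambda_F(w)=\lim_n\frac1n\log m_F[w^n]$, and likewise for $G$. So $m_F=m_G$ implies $\Lambda_F=\Lambda_G$.

Conversely, suppose $\Lambda_F=\Lambda_G$. Every cylinder of length $n$ contains a point of period $n$, and $S_n(\phi_F-\phi_G)$ vanishes there by (5.1). Hence $\|S_n(\phi_F-\phi_G)\|_\infty=o(n)$. Integrating against $m_F$ gives $\chi_F=\chi_G$, so $d=1$. ∎

**Proof of Theorem 2.** Theorem 4(b) gives $m_F=h_F\nu_F$ and $m_G=h_G\nu_G$, where the densities have finite moments of every real order. This is the first assertion.

If $\Lambda_F\ne\Lambda_G$, then $d<1$ by Theorem 1. Otherwise $m_F=m_G=:m$, so $\nu_F=(h_G/h_F)\nu_G$. Pushing forward by $\pi_G$ shows that $f$ is absolutely continuous, and
$$\int_0^1(f')^p\,dx=\int h_G^{p-1}h_F^{-p}\,dm\le\nu_G(h_G^{2p-1})^{1/2}\,\nu_F(h_F^{1-2p})^{1/2}<\infty.$$
Interchanging $F$ and $G$ gives the same conclusion for $f^{-1}$. ∎

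## 6. Sharpness: proof of Theorem 3

Let $\tau(x)=Nx$ on $\mathbb T=\mathbb R/\mathbb Z$, and let $G_i(x)=(x+i)/N$. In this section $S_n$ denotes Birkhoff sums for $\tau$, and $|\cdot|$ applied to a set is Lebesgue measure. Constants depend only on $N$.

We first construct almost invariant trigonometric polynomials of controlled degree.

**Lemma 7.** *For every large $n$ there is a real trigonometric polynomial $b_n$ of degree at most $N^{2n}$ such that*
$$|b_n|\le1,\qquad\int b_n=0,\qquad\int b_n^2\ge c>0,\qquad\|b_n\circ\tau-b_n\|_\infty\le4/n.$$

*Proof.* Let $r$ be the least integer with $N^r\ge8n$, and put $J=[0,N^{-r})$. Define
$$\chi(x)=\max\{0,1-N^r\operatorname{dist}(x,J)\},\qquad\theta(s)=\max\{0,1-|2s-1|\},$$
$$g=\max_{j\ge0}\ \theta(j/n)\,\chi\circ\tau^j.$$
The function $\theta$ is $2$-Lipschitz and vanishes outside $(0,1)$. Hence $|g\circ\tau-g|\le2/n$. Also $0\le g\le1$, $\operatorname{Lip}g\le N^{r+n}$, and
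$$|\{g=0\}|\ge1-3nN^{-r}\ge1/2.$$

Let $Y=\sum_{n/4\le j\le3n/4}1_J\circ\tau^j$. Since $N^r<8Nn$, the integral $\int Y$ is bounded below by a positive constant. The identity $|\tau^{-i}J\cap\tau^{-j}J|=N^{-r-\min(|i-j|,r)}$ gives
$$\int Y^2\le3\int Y+\Big(\int Y\Big)^2.$$
By Cauchy–Schwarz, $|\{Y>0\}|$ is bounded below. On this set $g\ge1/2$, so the variance of $g$ is bounded below.

Let $b_n$ be the Fejér mean of order $N^{2n}$ of $g-\int g$. The Fejér mean of order $q$ approximates a Lipschitz function uniformly within $C\operatorname{Lip}(g)\log q/q$. Here the error is $O(n^2N^{-n})$, which is at most $1/n$ for large $n$. All four properties follow. ∎

### The Riesz product

Normalise $\omega(1)=1$, and fix a large integer $k_0$. All indices $k$ below satisfy $k\ge k_0$. Put
$$B_k=b_{2^k}\circ\tau^{3\cdot2^k},\qquad\kappa_k=\int B_k^2\in[c,1].$$
The frequencies of $B_k$ are multiples of $N^{3\cdot2^k}$, and have absolute value at most $N^{5\cdot2^k}$. For polynomials $p_k$ of degree at most two, it follows that
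$$\int\prod_{k\le K}p_k(B_k)\,dx=\prod_{k\le K}\int p_k(B_k)\,dx.\tag{6.1}$$
Indeed, the product over $k<K$ has degree at most $4N^{5\cdot2^{K-1}}<N^{3\cdot2^K}$. So only the constant Fourier coefficient of $p_K(B_K)$ contributes, and (6.1) follows by induction.

Define
$$t_k=N^{-12\cdot2^k},\qquad e_k=\min\{2^{-k-1},\omega(t_k)\},\qquad a_k=2^k(e_k-e_{k+1})\in[0,\tfrac12].$$
We have $2^ke_k=\sum_{j\ge0}2^{-j}a_{k+j}$. So for $q=1,2$, the condition $(a_k)\in\ell^q$ implies $(2^ke_k)\in\ell^q$, and hence $(2^k\omega(t_k))\in\ell^q$. Since $\omega$ is not Dini, (1.2) gives
$$\sum a_k=\infty,\qquad\text{and}\qquad\sum a_k^2=\infty\ \text{ if }(*)\text{ fails}.\tag{6.2}$$

By (6.1), $R_K=\prod_{k\le K}(1+a_kB_k)$ is a probability density. Let $\rho$ be a weak limit point of the measures $R_K\,dx$. Put
$$\psi_k=\log(1+a_kB_k)-\log(1+a_kB_k\circ\tau).$$
Lemma 7, telescoping, and Bernstein's inequality give, respectively,
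$$\|\psi_k\|_\infty\le8a_k2^{-k},\qquad\|S_n\psi_k\|_\infty\le4a_k,\qquad\operatorname{Lip}\psi_k\le Ca_kN^{5\cdot2^k}.\tag{6.3}$$
Thus $\psi=\sum_k\psi_k$ is continuous on $\mathbb T$, and $\|\psi\|_\infty\le\frac12\log N$ if $k_0$ is large. Its sums over periodic orbits vanish. Using the second bound in (6.3) for $2^k\le n$ and the first for $2^k>n$, we also get $\|S_n\psi\|_\infty=O(\log n)$.

### The system

We have $R_K=e^{\sum_{k\le K}\psi_k}\,R_K\circ\tau$. Changing variables and passing to the limit gives
$$\int u\,d\rho=\int\frac1N\sum_{\tau y=x}e^{\psi(y)}u(y)\,d\rho(x)\tag{6.4}$$
for continuous $u$, and hence for bounded Borel $u$. By iteration, every half-open $N$-adic interval $I$ of length $N^{-n}$ satisfies
$$|\log(N^n\rho(I))|\le\|S_n\psi\|_\infty=O(\log n).\tag{6.5}$$
So $\rho$ has no atoms, has full support, and has local dimension $1$ at every point.

Let $f(x)=\rho([0,x])$, and define $F_i=f\circ G_i\circ f^{-1}$. Then $f$ solves de Rham's equation for $F$, and $\mu_f=\rho$. By (6.4),
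$$F_i(f(x))-F_i(0)=\frac1N\int_0^xe^{\psi(G_is)}\,df(s).$$
Hence $F_i$ is $C^1$, with
$$F_i'(f(x))=N^{-1}e^{\psi(G_ix)}\le N^{-1/2}.\tag{6.6}$$
So $F$ is a system of contractions. Its multipliers are $N^{-|w|}$, because the periodic sums of $\psi$ vanish. Also $T_F'=Ne^{-\psi\circ f^{-1}}$ is continuous on the circle.

### The modulus of continuity

Let $x<x'$, $t=f(x')-f(x)$ and $\Omega=\omega(t)/t$. By concavity, $\Omega\ge1$. Put $\mathcal K=\{k:t_k>t\}$. Concavity also gives
$$a_k\le\min\{1,2^kt_k\Omega\}\qquad(k\in\mathcal K).\tag{6.7}$$
Using (6.3), the inequality $\min(1,y)\le y^{1/2}$, and the definition of $a_k$, we obtain
$$\sum_{k\in\mathcal K}\operatorname{Lip}\psi_k\le C\Omega^{1/2},\qquad\sum_{k\notin\mathcal K}\|\psi_k\|_\infty\le8\sum_{k\notin\mathcal K}(e_k-e_{k+1})\le8\omega(t).\tag{6.8}$$
If $k\in\mathcal K$ and $2^k\ge\log\Omega$, then (6.7) gives $a_k\le e^{-2^k}$. Counting the remaining indices yields
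$$\sum_{k\in\mathcal K}a_k\le1+\log_2(1+\log\Omega).\tag{6.9}$$

We claim that
$$x'-x\le Ct\,\Omega^{1/2}.\tag{6.10}$$
We may assume $x'-x>t$. The interval $[x,x']$ contains an $N$-adic interval of length $N^{-n}\ge(x'-x)/(2N)$, so $n\le C(1+\log(1/t))$. For $k\notin\mathcal K$ we have $t_k\le t$, so $2^k\ge c'(1+\log(1/t))$. Therefore $\sum_{k\notin\mathcal K}n2^{-k}\le C$. By (6.3) and (6.9),
$$\|S_n\psi\|_\infty\le C+4\log_2(1+\log\Omega).$$
Now (6.5) gives
$$x'-x\le2Nt\,e^{\|S_n\psi\|_\infty}\le Ct(1+\log\Omega)^6\le C't\,\Omega^{1/2},$$
which proves (6.10).

Combining (6.8) and (6.10),
$$|\psi(G_ix')-\psi(G_ix)|\le16\,\omega(t)+Ct\,\Omega\le C'\omega(t).$$
By (6.6), $F$ is a $C^{1,\omega}$ system. Since $T_F'$ is continuous on the circle, $T_F$ is a $C^{1,\omega}$ expanding circle map.

### The solution is not Lipschitz

The function $Q_K=\prod_{k\le K}(1+B_k)$ is nonnegative. By (6.1) and (6.2),
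$$\int Q_K\,dx=1,\qquad\int Q_K\,d\rho=\prod_{k\le K}(1+a_k\kappa_k)\to\infty.$$
So $\rho$ is not bounded by any multiple of Lebesgue measure. This completes part 1.

### Singularity and absence of an acip

Assume that $(*)$ fails. By (6.1), the $B_k$ are uncorrelated both under Lebesgue measure and under $\rho$. Their variances are at most $1$. Their means are $0$ under Lebesgue measure and $a_k\kappa_k$ under $\rho$. Since $\sum a_k^2=\infty$ and $\kappa_k\ge c$, the functions
$$\frac{\sum_{k\le K}a_kB_k}{\sum_{k\le K}a_k^2\kappa_k}$$
tend to $0$ in $L^2(dx)$ and to $1$ in $L^2(\rho)$. Along a subsequence, both limits hold almost everywhere for the respective measures. Hence $\rho$ is singular.

Finally, suppose $T_F$ has an acip. Its image under $f^{-1}$ is a $\tau$-invariant probability measure $\rho'\ll\rho$. Let $I_n(x)$ be the $N$-adic interval of length $N^{-n}$ containing $x$. By martingale convergence, $\rho'(I_n(x))/\rho(I_n(x))$ has a finite positive limit for $\rho'$-almost every $x$. So (6.5) gives
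$$-\tfrac1n\log\rho'(I_n(x))\to\log N\qquad\rho'\text{-almost everywhere}.$$
By Fatou's lemma, $\rho'$ has entropy at least $\log N$. It is therefore Lebesgue measure, the unique measure of maximal entropy for $\tau$. This is impossible, because $\rho'\ll\rho$ and $\rho$ is singular. ∎
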